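\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qf}[1]{\langle #1\rangle}
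\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}

\title[Witt groups of Severi--Brauer varieties]{Witt groups of
  Severi--Brauer varieties\\ through Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19G12, 11E81}
\keywords{Severi--Brauer variety, skew-hermitian form, Serre duality,
  monad}

\begin{document}

\begin{abstract}
  Qu\'eguiner-Mathieu and Tignol have identified the skew-hermitian
  Witt group of a division algebra with symplectic involution with a
  twisted Witt group of its Severi--Brauer variety. Their proof rests
  on theorems of Karpenko and Pumpl\"un. We give a proof that needs
  neither: its tools are Serre duality on projective space and
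  Hilbert's syzygy theorem. It also yields a formula for the inverse
  isomorphism.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is devoted to one theorem. Let $D$ be a central division
algebra of degree $n=2m$ with a symplectic involution $\sigma$, over a
field $k$ of characteristic not~$2$. Its Severi--Brauer variety $X$
carries a tautological sheaf of left ideals $\cT\subset
D\otimes_k\cO_X$ and a line bundle $\cL_\sigma=\cT\cap\sigma(\cT)$. A
skew-hermitian space $(V,h)$ over $(D,\sigma)$ determines a symmetric
bilinear form on $V\otimes_D\cT$ with values in $\cL_\sigma$, namely
\begin{equation}
  \label{eq:bh}
  b_h(v\otimes t,\,v'\otimes t')=\sigma(t)\,h(v,v')\,t'.
\end{equation}
Qu\'eguiner-Mathieu and Tignol \cite[Theorem~3.3]{QT} proved that the
resulting map
\[
  M\colon W^-(D,\sigma)\lra W(X,\cL_\sigma)
\]
is bijective. We prove this again, in the same generality; see
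Theorem~\ref{thm:main}.

In \cite{QT}, injectivity is deduced from Karpenko's theorem
\cite{Kar} that a non-hyperbolic orthogonal involution stays
non-hyperbolic over $k(X)$, whose proof uses Chow motives and Steenrod
operations. Surjectivity is deduced from Pumpl\"un's generators of
$W(X,\cL_\sigma)$ \cite{Pump}, together with results of Arason, Elman
and Jacob on indecomposable bundles. None of these results is used
below.

After setting up $M$ in Section~\ref{sec:tauto}, we write down a left
inverse $R$ in Section~\ref{sec:inverse}. It sends a symmetric space
$\cE$ to the nonsingular part of a form that Serre duality defines on
the $D$-vector space
\[
  H^{m-1}\bigl(X,\ \sHom(\cT,\cE)\otimes\Omega_X^{m-1}\bigr).
\]
The identity $R\circ M=\Id$ is immediate, and the point is to show that
$R$ vanishes on metabolic spaces. For $n>2$, an exchange of two
Lagrangians shows that the value of $R$ on such a space is a multiple
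of a fixed quadratic form $q$ over $k$, which is hyperbolic over every
splitting field of $D$. Such a form annihilates $W^-(D,\sigma)$,
because every orthogonal involution on $D$ is the identity on some
maximal subfield. For $n=2$, the same exchange produces a form that is
extended from an alternating form over $k$. In
Section~\ref{sec:monads}, we prove surjectivity by writing each
symmetric space as the cohomology of a self-dual complex whose terms
are geometrically sums of line bundles.

Several of the ideas have precedents. For projective bundles of odd
relative dimension, Walter \cite{Wal} and Nenashev \cite{Nen} showed
that the kernel of pull-back on Witt groups is governed by an Euler
class (see also \cite{Roh}). The form $q$ plays the part of that class
here. The Lagrangian $\Omega^m$ in a middle exterior power, and the use
of cup product forms on middle cohomology as obstructions, can be found
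in work of Eisenbud, Popescu and Walter \cite{EPW}. The proof of
Lemma~\ref{lem:two} imitates the classical proof that the signature of
a boundary is zero, and Lemma~\ref{lem:ann} is an instance of Frobenius
reciprocity for Scharlau's transfer. Reducing to sums of line bundles
is the strategy of Arason \cite{Ara} for projective space, which
Pumpl\"un carried over to $X$. They achieve it by killing cohomology
groups. We use instead a variant of the monads of Horrocks (see
\cite{Hor}, \cite{Flo}), and we lift the form to the monad in the
manner of Barth and Hulek \cite{BH}. To our knowledge, the inverse $R$
and the resulting proof of injectivity are new. The exact sequences
for conics in the second part of \cite{QT} are not treated here.

\subsection*{Notation}

The field $k$, the algebra $D$ and the involution $\sigma$ are as
above. Since $D$ has exponent~$2$, its degree $n=2m$ is a power of~$2$;
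hence $m=1$ or $m$ is even. The variety $X$ parametrizes the
$n$-dimensional left ideals of $D$. We put $\cD=D\otimes_k\cO_X$,
abbreviate $\cL_\sigma$ to $\cL$, and write $H^i(\cF)$ for
$H^i(X,\cF)$. We fix a finite Galois extension $\ell/k$ that splits
$D$, so that $X_\ell\simeq\mathbb{P}^{n-1}_\ell$. Cohomology commutes
with this base change.

A \emph{bundle} is a locally free sheaf of finite rank, and a
\emph{subbundle} is a subsheaf that is locally a direct summand. A
\emph{Lagrangian} of a nonsingular form is a totally isotropic
subbundle of half the rank. A \emph{symmetric space} is a bundle with a
nonsingular symmetric bilinear form with values in $\cL$; it is
\emph{metabolic} if it has a Lagrangian. The group $W(X,\cL)$ is the
Grothendieck group of symmetric spaces modulo the metabolic ones. If
$\cN$ is a totally isotropic subbundle of a symmetric space $\cE$, then
\begin{equation}
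  \label{eq:sublag}
  [\cE]=[\cN^\perp/\cN]\quad\text{in } W(X,\cL),
\end{equation}
because $\cN^\perp$ embeds diagonally as a Lagrangian in
$\cE\perp-(\cN^\perp/\cN)$. Skew-hermitian forms are defined on right
modules and satisfy $h(xc,yd)=\sigma(c)h(x,y)d$ and
$h(y,x)=-\sigma(h(x,y))$.

Apart from basic facts on central simple algebras and hermitian forms,
we use three standard results.
\begin{enumerate}[label={\rm(\Alph*)}]
\item On $\mathbb{P}^{n-1}$, the group $H^i(\cO(j))$ vanishes for all
  $j$ if $1\le i\le n-2$, and for all $i$ if $-n<j<0$; see
  \cite[Theorem~III.5.1]{Har}.
\item (Serre duality) On $\mathbb{P}^{n-1}$, the space
  $H^{n-1}(\cO(-n))$ has dimension~$1$, and for every perfect pairing
  of bundles $\cA\times\cB\to\cO(-n)$ the cup product
  $H^i(\cA)\times H^{n-1-i}(\cB)\to H^{n-1}(\cO(-n))$ is perfect; see
  \cite[Theorem~III.7.1]{Har}.
\item (Hilbert) Over a polynomial ring in $n$ variables over a field,
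  the $n$-th syzygy in any graded free resolution of a finitely
  generated graded module is graded free. Finitely generated graded
  projective modules are graded free. See \cite[Chapter~19]{Eis}.
\end{enumerate}

\section{The tautological bundle}
\label{sec:tauto}

The purpose of this section is to translate between forms over $D$ and
forms over $X$. The translation is the part of the Morita theory of
\cite{QT} that we need, and we prove it directly. Recall that
$\cT\subset\cD$ is the subbundle whose fiber at a point is the left
ideal represented by that point, and that $\cL=\cT\cap\sigma(\cT)$.

\begin{lem}
  \label{lem:tauto}
  We have $\cT_\ell\simeq\cO(-1)^{\oplus n}$ and
  $\cL_\ell\simeq\cO(-2)$. Left multiplication identifies $\cD$ with
  $\sEnd(\cT)$, and the reduced trace $\Trd\colon\cT\to\cO_X$ is onto.
  The formula $a(t,t')=\sigma(t)t'$ defines a nonsingular alternating
  form $a\colon\cT\times\cT\to\cL$ such that
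  $a(dt,t')=a(t,\sigma(d)t')$ for $d\in\cD$.
\end{lem}

\begin{proof}
  The form $a$ has values in $\cL$ because $\cT$ is a left ideal and
  $\sigma(\cT)$ is a right ideal, and the last equation is clear. The
  rest may be checked over $\ell$. Write $D_\ell=M_n(\ell)$ and
  $\sigma(x)=J^{-1}x^{\mathsf t}J$, with $J$ invertible and
  alternating. Let the row vector $z$ be a local generator of
  $\cO(-1)\subset\cO^{\oplus n}$. The local sections of $\cT_\ell$ are
  the matrices $vz$, with $v$ a column vector, and $\Trd(vz)=zv$. This
  gives the assertions on $\cT$. A matrix lies in $\cL_\ell$ when its
  rows are multiples of $z$ and its columns are multiples of
  $J^{-1}z^{\mathsf t}$. Hence $z\otimes z\mapsto J^{-1}z^{\mathsf t}z$
  is an isomorphism $\cO(-2)\simeq\cL_\ell$. Finally,
  \[
    a(vz,v'z)=(v^{\mathsf t}Jv')\,J^{-1}z^{\mathsf t}z,
  \]
  so $a$ is alternating and nonsingular.
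\end{proof}

The right side of \eqref{eq:bh} is $a(t,h(v,v')t')$. By the lemma,
$b_h$ is therefore symmetric, and it is nonsingular when $h$ is. The
construction $M(V,h)=(V\otimes_D\cT,b_h)$ preserves orthogonal sums and
Lagrangians, so it defines a homomorphism $M\colon W^-(D,\sigma)\to
W(X,\cL)$. This is the map of \cite[Theorem~3.3]{QT}: the formulas that
define it in \cite[Lemma~3.1 and Proposition~3.2]{QT} read
as~\eqref{eq:bh}.

In the other direction, let $(\cE,b)$ be a symmetric space. The bundle
\[
  \cE^\flat=\sHom(\cT,\cE)
\]
is a right $\cD$-module. Each local section $f$ has an adjoint
$f^\dagger\colon\cE\to\cT$, given by $b(ft,e)=a(t,f^\dagger e)$. Put
$h_b(f,g)=f^\dagger g\in\sEnd(\cT)=\cD$; thus $h_b$ is characterized by
\begin{equation}
  \label{eq:hb}
  b(ft,gt')=a\bigl(t,h_b(f,g)t'\bigr).
\end{equation}
Since $b$ is symmetric and $a$ is alternating, $h_b$ is skew-hermitian.
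The skew-symmetric form $\Trd\circ h_b\colon
\cE^\flat\times\cE^\flat\to\cO_X$ is nonsingular, because $f\mapsto
f^\dagger$ is an isomorphism and the trace pairing between
$\sHom(\cE,\cT)$ and $\sHom(\cT,\cE)$ is perfect.

\begin{lem}
  \label{lem:morita}
  Let $(\cE,b)$ be a symmetric space.
  \begin{enumerate}
  \item If $(\cE,b)=M(V,h)$, then
    $(\cE^\flat,h_b)\simeq(V,h)\otimes_k\cO_X$.
  \item If $\cE_\ell$ is a direct sum of copies of $\cO(-1)$, then
    $(\cE,b)\simeq M(V,h)$ for some skew-hermitian space $(V,h)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Send $v\in V$ to the map $t\mapsto v\otimes t$. This gives an
  isomorphism $V\otimes_k\cO_X\to\cE^\flat$ because $\cD=\sEnd(\cT)$,
  and it is an isometry by \eqref{eq:hb}.

  (b) Let $V=\Hom(\cT,\cE)$. The form $h_b$ restricts to a
  skew-hermitian form $h$ on $V$ with values in $H^0(\cD)=D$. Over
  $\ell$, the evaluation map
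  $\Hom(\cT_\ell,\cG)\otimes_{D_\ell}\cT_\ell\to\cG$ is bijective for
  $\cG=\cT_\ell$, hence for the direct summand $\cO(-1)$, hence for
  $\cG=\cE_\ell$. So evaluation $V\otimes_D\cT\to\cE$ is an
  isomorphism. It carries $b_h$ to $b$ by \eqref{eq:hb}; in particular
  $h$ is nonsingular.
\end{proof}

\section{Lagrangians and middle cohomology}
\label{sec:inverse}

We now construct the left inverse $R$. Put $\omega=\Lambda^n\cT$, so
that $\omega_\ell\simeq\cO(-n)$, and choose an isomorphism $\int\colon
H^{n-1}(\omega)\to k$. (It will be normalized in
Section~\ref{subsec:R}.) By (B), every perfect pairing of bundles
$\cA\times\cB\to\omega$ on $X$ yields a perfect pairing
\[
  H^{m-1}(\cA)\times H^m(\cB)\lra k,\qquad
  \qf{x,y}=\textstyle\int x\cup y.
\]

\subsection{The class of a Lagrangian}

Let $\cP$ be a bundle with a right $\cD$-module structure and a
nonsingular bilinear form $\beta\colon\cP\times\cP\to\omega$ such that
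\begin{equation}
  \label{eq:beta}
  \beta(y,x)=(-1)^{m-1}\beta(x,y)\quad\text{and}\quad
  \beta(xd,y)=\beta(x,y\sigma(d))\quad\text{for $d\in D$.}
\end{equation}
Let $\cU$ be a $D$-stable Lagrangian of $\cP$. Then $\beta$ pairs
$\cP/\cU$ perfectly with $\cU$. Using the connecting map
$\partial\colon H^{m-1}(\cP/\cU)\to H^m(\cU)$, define
\[
  [x,y]=\qf{x,\partial y}\quad\text{for $x$, $y\in H^{m-1}(\cP/\cU)$.}
\]
This form is skew-symmetric. Indeed, lift $x$, $y$ to \v{C}ech cochains
$\tilde x$, $\tilde y$ of $\cP$ on an affine cover. The coboundary of
$\tilde x\cup\tilde y$ gives the relation $\partial x\cup
y+(-1)^{m-1}x\cup\partial y=0$ in $H^{n-1}(\omega)$. Moreover $\partial
x\cup y=(-1)^{m-1}y\cup\partial x$ by \eqref{eq:beta}, as $m(m-1)$ is
even. By Serre duality, the radical of the form is $\ker\partial$.

We also have $[xd,y]=[x,y\sigma(d)]$ for $d\in D$. Since the trace form
of $D$ is nonsingular, the equation
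\begin{equation}
  \label{eq:trace}
  \Trd\bigl(h(x,y)d\bigr)=[x,yd]\quad\text{for all $d\in D$}
\end{equation}
therefore defines a skew-hermitian form $h$ on the right $D$-vector
space $H^{m-1}(\cP/\cU)$. Every $D$-subspace has the same orthogonal
for $h$ as for $[\ ,\ ]$. We write
\[
  w(\cP,\cU)\in W^-(D,\sigma)
\]
for the Witt class of the form induced by $h$ modulo its radical.

\begin{lem}
  \label{lem:two}
  If $\cU_1$, $\cU_2$ are $D$-stable Lagrangians of $\cP$ and
  $\cU_1+\cU_2$ is a subbundle, then $w(\cP,\cU_1)=w(\cP,\cU_2)$.
\end{lem}

\begin{proof}
  The subbundle $\cN=\cU_1\cap\cU_2=(\cU_1+\cU_2)^\perp$ is perfectly
  paired with $\cP/(\cU_1+\cU_2)$. Consider the exact sequence
  \[
    0\lra\cP/\cN\lra\cP/\cU_1\oplus\cP/\cU_2\lra
    \cP/(\cU_1+\cU_2)\lra0,
  \]
  where the second map takes the difference of the two components. It
  yields an exact sequence of $D$-vector spaces
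  \[
    H^{m-1}(\cP/\cN)\overset{\iota}{\lra}H\overset{\pi}{\lra}
    H^{m-1}\bigl(\cP/(\cU_1+\cU_2)\bigr),
  \]
  with $H=H^{m-1}(\cP/\cU_1)\oplus H^{m-1}(\cP/\cU_2)$. Endow $H$ with
  the form
  \[
    [x,y]=\qf{x_1,\partial y_1}-\qf{x_2,\partial y_2}.
  \]
  Then $H/\rad H$ represents $w(\cP,\cU_1)-w(\cP,\cU_2)$. Let $I$ be
  the image of $\iota$. It suffices to prove $I^\perp=I+\rad H$, for
  then the image of $I$ in $H/\rad H$ is its own orthogonal.

  An element $y\in H$ lies in $I^\perp$ if and only if the linear form
  $[\ \cdot\ ,y]$ factors through $\pi$. By Serre duality, this means
  that it equals $\qf{\pi(\ \cdot\ ),z}$ for some $z\in H^m(\cN)$. If
  $z_i$ denotes the image of $z$ in $H^m(\cU_i)$, then
  $\qf{\pi(x),z}=\qf{x_1,z_1}-\qf{x_2,z_2}$. By Serre duality again,
  \begin{equation}
    \label{eq:perp}
    y\in I^\perp\iff\text{there is a $z\in H^m(\cN)$ with
      $\partial y_1=z_1$ and $\partial y_2=z_2$.}
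  \end{equation}
  For $y=\iota(u)$ we may take $z=\partial u$; hence $I+\rad H\subset
  I^\perp$. Conversely, let $y$ and $z$ be as in \eqref{eq:perp}. Since
  $z_1=\partial y_1$, the image of $z$ in $H^m(\cP)$ is zero, so
  $z=\partial u$ for some $u\in H^{m-1}(\cP/\cN)$. Then $\partial$
  kills both components of $y-\iota(u)$; hence $y-\iota(u)\in\rad H$.
\end{proof}

\subsection{Two vanishing criteria}

The next two lemmas involve only linear algebra over $D$. The first
serves when $m$ is even, and the second when $m=1$.

\begin{lem}
  \label{lem:ann}
  Let $(Z,q)$ be a nonsingular symmetric bilinear space over $k$ that
  becomes hyperbolic over every maximal subfield of $D$. Then $q\cdot
  W^-(D,\sigma)=0$.
\end{lem}

\begin{proof}
  Skew-hermitian forms over $D$ can be diagonalized, so it suffices to
  show that $q\otimes\qf{u}$ is hyperbolic for each $u\in D^\times$
  with $\sigma(u)=-u$. Consider the $k$-vector space
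  \[
    S_u=\{\alpha\in D\mid\sigma(\alpha)u=u\alpha\}.
  \]
  Over $\ell$, in the notation of the proof of Lemma~\ref{lem:tauto},
  it becomes the space of self-adjoint operators for the invertible
  symmetric matrix $Ju$. Operators that are diagonal in an orthogonal
  base are self-adjoint. Hence the discriminant of the reduced
  characteristic polynomial is a nonzero polynomial on $S_u$. The field
  $k$ is infinite because $D$ is not commutative, so this polynomial
  is nonzero at some $\alpha\in S_u$. Then $K=k[\alpha]$ has degree
  $n$, so it is a maximal subfield of $D$, and $K\subset S_u$.

  The form $q\otimes\qf{u}$ is defined on $Z\otimes_kD=Z_K\otimes_KD$.
  Because $K\subset S_u$, it is given by
  \[
    (x\otimes c,\ y\otimes d)\longmapsto\sigma(c)\,u\,q_K(x,y)\,d
    \quad\text{for $x$, $y\in Z_K$ and $c$, $d\in D$.}
  \]
  If $U$ is a Lagrangian of $q_K$, then $U\otimes_KD$ is therefore a
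  Lagrangian of $q\otimes\qf{u}$.
\end{proof}

\begin{lem}
  \label{lem:bimod}
  Let $H$ be a finite-dimensional $D$-bimodule on which $k$ acts
  centrally. Let $h$ be a possibly singular skew-hermitian form on the
  right $D$-vector space $H$ such that $h(dx,y)=h(x,\sigma(d)y)$ for
  all $d\in D$. Then $h$ is hyperbolic modulo its radical.
\end{lem}

\begin{proof}
  Since $D\otimes_kD^{\mathrm{op}}=\End_kD$, the bimodule $H$ is a
  direct sum of copies of $D$. Thus it has a base $(x_i)$ with
  $dx_i=x_id$ for all $d\in D$. Then
  \[
    \sigma(d)h(x_i,x_j)=h(dx_i,x_j)=h(x_i,\sigma(d)x_j)
    =h(x_i,x_j)\sigma(d).
  \]
  So the matrix $(h(x_i,x_j))$ has entries in $k$, and it is
  alternating because $h$ is skew-hermitian. An alternating form over
  $k$ is the orthogonal sum of a zero form and a hyperbolic form.
\end{proof}

\subsection{The left inverse}
\label{subsec:R}

Let $\cK$ be the kernel of $\Trd\colon\cT\to\cO_X$, a subbundle of rank
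$n-1$. (By the Euler sequence it is $\Omega^1_X$, but we shall not need
this.) Contraction with $\Trd$ gives exact sequences
\[
  0\lra\Lambda^p\cK\lra\Lambda^p\cT\lra\Lambda^{p-1}\cK\lra0.
\]
For $1\le p\le m$, the middle term has no cohomology by (A), since over
$\ell$ it is a sum of copies of $\cO(-p)$. The connecting maps are
therefore isomorphisms
\[
  k=H^0(\cO_X)\simeq H^1(\cK)\simeq\cdots\simeq H^m(\Lambda^m\cK).
\]
Let $c\in H^{m-1}(\Lambda^{m-1}\cK)$ be the image of $1$.

The exterior product $\Lambda^m\cT\times\Lambda^m\cT\to\omega$ is a
nonsingular $(-1)^m$-symmetric form. The subbundle $\Lambda^m\cK$ is a
Lagrangian, since $\Lambda^n\cK=0$ and
$\binom{2m-1}{m}=\frac12\binom{2m}{m}$. Hence the quotient
$\Lambda^{m-1}\cK$ is perfectly paired with $\Lambda^m\cK$, and
$\qf{c,\partial c}\neq0$ by Serre duality. We scale $\int$ so that
$\qf{c,\partial c}=1$.

\begin{defn}
  For a symmetric space $(\cE,b)$, let
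  $\cP=\cE^\flat\otimes_{\cO_X}\Lambda^m\cT$, with $D$ acting on the
  right through $\cE^\flat$. The tensor product of $\Trd\circ h_b$ and
  the exterior product is a nonsingular form on $\cP$ that satisfies
  \eqref{eq:beta}. We set
  \[
    R(\cE,b)=w\bigl(\cP,\ \cE^\flat\otimes\Lambda^m\cK\bigr)
    \in W^-(D,\sigma).
  \]
\end{defn}

\begin{prop}
  \label{prop:R}
  The map $R$ induces a homomorphism $W(X,\cL)\to W^-(D,\sigma)$, and
  $R\circ M=\Id$.
\end{prop}

\begin{proof}
  If $(\cE,b)=M(V,h)$, then Lemma~\ref{lem:morita}(a) gives
  \[
    H^{m-1}(\cE^\flat\otimes\Lambda^{m-1}\cK)=V\otimes_kkc
    \quad\text{and}\quad
    [v\otimes c,\,v'\otimes c]=\Trd h(v,v').
  \]
  Hence $R(\cE,b)$ is the class of $h$. Clearly $R$ is invariant under
  isometry and additive for orthogonal sums. It remains to show that
  $R(\cE,b)=0$ when $\cE$ has a Lagrangian $\cN$.

  By \eqref{eq:hb}, $\cN^\flat=\sHom(\cT,\cN)$ is then a $D$-stable
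  Lagrangian of $\cE^\flat$. So $\cP$ has the two $D$-stable
  Lagrangians $\cE^\flat\otimes\Lambda^m\cK$ and
  $\cN^\flat\otimes\Lambda^m\cT$. Their sum is a subbundle, with
  quotient $(\cE^\flat/\cN^\flat)\otimes\Lambda^{m-1}\cK$.
  Lemma~\ref{lem:two} yields
  \begin{equation}
    \label{eq:swap}
    R(\cE,b)=w\bigl(\cE^\flat\otimes\Lambda^m\cT,\
    \cN^\flat\otimes\Lambda^m\cT\bigr).
  \end{equation}

  Suppose $m$ is even, and let $\cA=\cL^{\otimes m/2}$. The bundle
  $\sHom(\cA,\Lambda^m\cT)$ is trivial over $\ell$; hence evaluation is
  an isomorphism $Z\otimes_k\cA\simeq\Lambda^m\cT$, where
  $Z=\Hom(\cA,\Lambda^m\cT)$. Likewise, $\Hom(\cA\otimes\cA,\omega)$ is
  spanned by an isomorphism $\mu$. The exterior product is therefore
  $q\otimes\mu$ for a nonsingular symmetric bilinear form $q$ on the
  $k$-vector space $Z$. Taking the constant factor $Z$ out of the
  cohomology groups in \eqref{eq:swap}, we get
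  \[
    R(\cE,b)=q\cdot w\bigl(\cE^\flat\otimes\cA,\
    \cN^\flat\otimes\cA\bigr),
  \]
  where $\cE^\flat\otimes\cA$ carries the form $(\Trd\circ
  h_b)\otimes\mu$. A maximal subfield $K$ of $D$ splits $D$, so $X$ has
  a $K$-point, and the fiber of $\Lambda^m\cK$ at that point gives a
  Lagrangian of $q_K$. By Lemma~\ref{lem:ann}, it follows that
  $R(\cE,b)=0$.

  Suppose $m=1$. Then $\cT$ has rank $2$, and $a$ induces an
  isomorphism $\Lambda^2\cT\simeq\cL$; hence $dt\wedge
  t'=t\wedge\sigma(d)t'$ for $d\in D$. The left action of $D$ on the
  second factor of $\cE^\flat\otimes\cT$ commutes with the right action
  on the first, and it preserves $\cN^\flat\otimes\cT$. Thus
  $H^0\bigl((\cE^\flat/\cN^\flat)\otimes\cT\bigr)$ is a $D$-bimodule on
  which $[dx,y]=[x,\sigma(d)y]$. By \eqref{eq:trace}, the associated
  skew-hermitian form satisfies the hypothesis of
  Lemma~\ref{lem:bimod}. So the right side of \eqref{eq:swap} is zero.
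\end{proof}

\section{Self-dual monads}
\label{sec:monads}

We turn to surjectivity. Call a bundle $\cF$ on $X$ \emph{split} if
$\cF_\ell$ is a direct sum of line bundles. Equivalently, the graded
module $\Gamma_*\cF=\bigoplus_jH^0(X_\ell,\cF_\ell(j))$ over
$\ell[z_1,\dots,z_n]$ is free. Split bundles are stable under direct
sums and $\sHom$, and by (C) under direct summands. By (A),
\begin{equation}
  \label{eq:acm}
  H^i(\cF)=0\quad\text{for $\cF$ split and $1\le i\le n-2$.}
\end{equation}
We aim to show that every Witt class is represented on a split bundle.

\begin{lem}
  \label{lem:res}
  Every bundle $\cG$ on $X$ has a resolution
  \[
    0\lra\cF_{n-2}\lra\cdots\lra\cF_0\lra\cG\lra0
  \]
  by split bundles that stays exact under $\Hom(\cI,-)$ for every split
  bundle $\cI$. Moreover, $\cG$ is a subbundle of a split bundle.
\end{lem}

\begin{proof}
  Present the dual of $\cG_\ell$ by sums of line bundles, and dualize.
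  This gives an exact sequence $0\to\Gamma_*\cG\to A\to B$ with $A$ and
  $B$ graded free of finite rank. In particular $\Gamma_*\cG$ is
  finitely generated. Homogeneous generators define a map from a sum of
  line bundles to $\cG_\ell$. The sum of the Galois conjugates of this
  map descends to a map $\cF\to\cG$, with $\cF$ split and
  $\Gamma_*\cF\to\Gamma_*\cG$ onto. Then $\cF\to\cG$ is onto, and its
  kernel is a bundle. Applied to the dual of $\cG$, this proves the
  last assertion.

  Performing this step $n-2$ times, we obtain a sequence as in the
  statement that is exact under $\Gamma_*$, in which
  $\cF_0,\dots,\cF_{n-3}$ are split and $\cF_{n-2}$ is the last kernel.
  (If $n=2$, then $\cF_0=\cG$.) The module $\Gamma_*\cF_{n-2}$ is an
  $n$-th syzygy of $\coker(A\to B)$, so $\cF_{n-2}$ is split by (C).
  Exactness under $\Hom(\cI,-)$ may be checked over $\ell$, where it
  follows from exactness under $\Gamma_*$.
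\end{proof}

\begin{defn}
  A \emph{monad} for a bundle $\cE$ is a complex of split bundles
  \[
    \cC\colon\quad
    0\lra\cC^{1-m}\lra\cdots\lra\cC^0\lra\cdots\lra\cC^{m-1}\lra0
  \]
  that is exact outside degree $0$, with an identification of its
  cohomology sheaf in degree $0$ with $\cE$.
\end{defn}

Since the terms and the cohomology of a monad are locally free, its
kernels and images are subbundles, as one sees by starting from the
right end. Locally, a monad is thus the direct sum of $\cE$ and a
contractible complex.

\begin{lem}
  \label{lem:monad}\leavevmode
  \begin{enumerate}
  \item Every bundle $\cE$ has a monad.
  \item If $\cC$, $\cC'$ are monads for $\cE$, $\cE'$, then every map
    $\cE\to\cE'$ is induced by a map of complexes $\cC\to\cC'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) If $m=1$, then $\cE$ is split by Lemma~\ref{lem:res}. Suppose
  $m\ge2$. The last assertion of that lemma gives an exact sequence of
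  bundles
  \[
    0\lra\cE\lra\cI^0\lra\cdots\lra\cI^{m-2}\lra\cG\lra0
  \]
  with each $\cI^j$ split. Resolve $\cG$ as in Lemma~\ref{lem:res}, and
  write $\delta$ for all differentials. As the resolution stays exact
  under $\Hom(\cI^j,-)$, we can lift $\cI^{m-2}\to\cG$ to $\cF_0$, and
  then find by descending induction maps $u^j\colon\cI^j\to\cF_{m-2-j}$
  with $\delta u^j=u^{j+1}\delta$ for $j<m-2$. Form the mapping cone
  \[
    \cC^j=\cI^j\oplus\cF_{m-1-j},\qquad
    \delta(x,y)=(\delta x,\ u^jx-\delta y),
  \]
  where undefined terms are zero. It lies in degrees $1-m$ to $m-1$. It
  maps onto the complex $\cI^0\to\cdots\to\cI^{m-2}\to\cG$, and the
  kernel is the exact complex
  $\cdots\to\cF_1\to\ker(\cF_0\to\cG)\to0$. So $\cC$ is a monad for
  $\cE$.

  (b) The complex $\cA=\sHom^\bullet(\cC,\cC')$ consists of split
  bundles and vanishes in degrees below $2-n$. By the local description
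  of monads, its only cohomology sheaf is $\sHom(\cE,\cE')$, in degree
  $0$. Let $\cB^j\subset\cA^j$ be the image of the differential. Maps
  of complexes are the global $0$-cocycles of $\cA$, so it suffices to
  show $H^1(\cB^0)=0$. For $i\ge1$ the sequence
  $0\to\cB^{-i}\to\cA^{-i}\to\cB^{1-i}\to0$ is exact. Hence
  \eqref{eq:acm} yields injections
  \[
    H^1(\cB^0)\hookrightarrow H^2(\cB^{-1})\hookrightarrow\cdots
    \hookrightarrow H^{n-1}(\cB^{2-n}),
  \]
  and $\cB^{2-n}=0$.
\end{proof}

\begin{prop}
  \label{prop:split}
  Every symmetric space $(\cE,b)$ is Witt equivalent to a symmetric
  space whose underlying bundle is split.
\end{prop}

\begin{proof}
  Choose a monad $\cC$ for $\cE$ of least total rank. Every
  endomorphism $u$ of $\cC$ that induces the identity on $\cE$ is
  invertible. Indeed, $\End\cC$ is a finite-dimensional $k$-algebra, so
  Fitting's lemma gives $\cC=\cC'\oplus\cC''$ with $u$ invertible on
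  $\cC'$ and nilpotent on $\cC''$. Then $\cC''$ is exact, so $\cC'$ is
  a monad for $\cE$, and $\cC''=0$ by minimality.

  Write $\cF^*=\sHom(\cF,\cL)$, and view $b$ as an isomorphism
  $\cE\to\cE^*$ with $b^*=b$. Let $\cC^*$ be the complex that has
  $(\cC^{-j})^*$ in degree $j$, with the transposed differentials and
  no signs. It is a monad for $\cE^*$, and $\cC^{**}=\cC$. By
  Lemma~\ref{lem:monad}, we may lift $b$ and $b^{-1}$ to maps
  $\varphi\colon\cC\to\cC^*$ and $\psi\colon\cC^*\to\cC$. Replacing
  $\varphi$ by $\frac12(\varphi+\varphi^*)$, which also lifts $b$, we
  may assume $\varphi^*=\varphi$. Now $\psi\varphi$ is invertible, and
  $\cC$ and $\cC^*$ have the same total rank; hence $\varphi$ is an
  isomorphism.

  In particular, $\varphi^0$ makes $\cC^0$ a symmetric space. Let
  $f\colon\cC^{-1}\to\cC^0$ and $g\colon\cC^0\to\cC^1$ be the
  differentials, and let $\cB$ be the image of $f$. Then
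  \[
    \cB^\perp=\ker(f^*\varphi^0)=\ker(\varphi^1g)=\ker g\supset\cB.
  \]
  Since $\varphi$ lifts $b$, the space $\cB^\perp/\cB$ is $(\cE,b)$. By
  \eqref{eq:sublag}, it is Witt equivalent to $\cC^0$.
\end{proof}

We can now prove the theorem of Qu\'eguiner-Mathieu and Tignol.

\begin{thm}
  \label{thm:main}
  Let $D$ be a central division algebra with symplectic involution
  $\sigma$ over a field of characteristic not~$2$, and let $X$ be its
  Severi--Brauer variety. Then
  \[
    M\colon W^-(D,\sigma)\lra W(X,\cL_\sigma)
  \]
  is an isomorphism, with inverse $R$.
\end{thm}

\begin{proof}
  By Propositions~\ref{prop:R} and~\ref{prop:split}, it remains to show
  that the class of a symmetric space with split underlying bundle
  $\cE$ lies in the image of $M$. Write
  $\cE_\ell=\cE_+\oplus\cE_0\oplus\cE_-$, where the three terms are
  sums of line bundles of degree $>-1$, of degree $-1$, and of degree
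  $<-1$, respectively. Let $\cN\subset\cE$ be the subsheaf generated by
  the global sections. Then $\cN_\ell=\cE_+$, so $\cN$ is a subbundle.
  The global sections of $\cE_\ell^*\simeq\cE_\ell$ generate $\cE_-^*$;
  hence $\cE_+$ and $\cE_-$ have the same rank.

  There is no nonzero map $\cO(i)\otimes\cO(j)\to\cO(-2)$ when
  $i+j>-2$. Therefore $\cE_+\oplus\cE_0\subset\cE_+^\perp$, and these
  subbundles are equal because they have the same rank. Thus $\cN$ is
  totally isotropic and $(\cN^\perp/\cN)_\ell\simeq\cE_0$. By
  \eqref{eq:sublag} and Lemma~\ref{lem:morita}(b), the class of $\cE$
  is in the image of $M$.
\end{proof}

\begin{remark}
  Karpenko's theorem says more than the injectivity of $M$: it says
  that $M$ remains injective after restriction to the generic point of
  $X$. We do not prove this in general. If $n=2$, however, then $X$ is
  a curve, and every Lagrangian of the generic fiber of a symmetric
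  space extends to a Lagrangian over $X$. In that case the stronger
  statement follows from Proposition~\ref{prop:R}.
\end{remark}

\end{document}
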